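\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{Superselectors of Nearly Optimal Size:\\ Faster Constructions and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Cicalese and Vaccaro introduced $(p,\vv,n)$-superselectors and constructed them in time $n^{p+O(1)}$. We improve both the size and the running time. Our size bound is never asymptotically larger than theirs, and it can be smaller by a factor $p^{1/3-o(1)}$. The exponent of $n$ in our running time depends only on how many columns may remain unselected. For the superselectors used in group testing, monotone encodings and user tracing, the time drops to $2^{O(p^{1+\gamma})}+n^{O(1)}$ for any fixed $\gamma>0$. We also prove a new lower bound. For $n\ge p^3$, it shows that our size is optimal within a factor $O((\log\log p)^5)$ once the number of columns allowed to remain unselected exceeds a threshold $p^{o(1)}$. The previous gap was logarithmic even for ordinary selectors.
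\end{abstract}

\section{Introduction}

Many problems in group testing and conflict resolution come down to isolating the members of an unknown small set. Superimposed codes \cite{KS} isolate all of them, and selectors \cite{DGV} isolate a prescribed number. The superselectors of Cicalese and Vaccaro \cite{CV} prescribe a number for each set size up to $p$. Their main theorem gives a deterministic construction in time $O(p^3n^{p+1}\log n)$, and they ask whether optimal size can be reached in time subexponential in $p$.

Consider a $(p,k,n)$-selector and put $r=p-k+1$. The best general upper bound on its size is $O(\frac{p^2}{r}\log\frac np)$ \cite{DGV}. Porat and Rothschild \cite{PR} attain it in polynomial time for $r=1$. For large $r$, the known efficient constructions of selectors and their relatives lose a factor $\mathrm{polylog}\,n$ \cite{Ind,CK} or $p^{o(1)}$ \cite{Che}. The best lower bound we know of \cite{CK,DGV} falls short by a factor $\log(2p/r)$. For superselectors, the upper and lower bounds of \cite{CV} can differ by a power of $p$.

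We make three contributions, summarized in Table~\ref{tab}.

First, we bound the size of a superselector by a sum over dyadic scales, and we reach this bound in time $n^{O(r)}$ instead of $n^{O(p)}$. Stacking one matrix per scale is an old device \cite{KG}, and the mere existence of such superselectors follows from it and \cite{DGV}. A related bound for $r$ proportional to the set size is in \cite{MMP}.

Second, when $r=\Omega(p)$ we remove $p$ from the exponent of $n$ altogether, at a constant-factor cost in size. The tool is an explicit lossless code with alphabet size $O(p)$ and length $O(\log(n/p))$. It uses the construction of Alon, Edmonds and Luby \cite{AEL}, which Jeronimo \emph{et al.}~\cite{JMST} showed to preserve list-decoding properties of the inner code. Our inner code is nonlinear; see \cite{BCPZ} for existence results on nonlinear list-recoverable codes. For comparison, the lossless expanders of \cite{CRVW} lose an unbounded factor in the length. The guarantee for subspace-design codes recorded in \cite[Theorem 15]{BCC} gives output lists of size $O(p)$ only at rate $O(1/\log p)$.

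Third, we prove that the costs of the different scales add up. We also reduce the logarithmic gap for a single selector to $(\log\log p)^5$ whenever $r\ge e^{7(\ln\ln p)^2}$ and $n\ge p^3$.

These results answer the question of \cite{CV} only in part. We obtain time $n^{o(p)}$ when $r=o(p)$, and also when $r=\Omega(p)$ and $\log n\ge p^{\Omega(1)}$. For $r=\Omega(p)$ and $n$ polynomial in $p$, we get only time $n^{\gamma p+O(1)}$, with a size constant that depends on $\gamma$. The logarithmic gap for superimposed codes also remains.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}
\hline
 & Earlier bound & This paper\\ \hline\hline
Superselector, size & $\max_j\min\{\frac{pj}{r_j},j^2\}\log\frac nj$ \cite{CV} & $\sum_i\max_{j\in I_i}\frac{j^2}{r_j}\log\frac nj$\\ \hline
Superselector, time & $n^{p+O(1)}$ \cite{CV} & $n^{\gamma r_{\max}+O(1)}$\\ \hline
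Selector, $r=\Omega(p)$, time & $n^{p+O(1)}$ \cite{CV} & $2^{O(p^{1+\gamma})}+n^{O(1)}$\\ \hline
Selector, $r=p^\alpha$, lower bound & $\frac{p^2\log n}{r\log p}$ \cite{CK,DGV} & $\frac{p^2\log n}{r(\log\log p)^5}$\\ \hline
\end{tabular}
\smallskip
\caption{Bounds up to constant factors, in the notation of Section~\ref{sec:def}. The numbers $\alpha,\gamma\in(0,1)$ are fixed, and the last line assumes $n\ge p^3$.}\label{tab}
\end{table}

\section{The $(p,\vv,n)$-superselector}\label{sec:def}

Let $M$ be a binary $m\times n$ matrix. Its \emph{size} is $m$. We view a column as the set of rows in which it has a $1$. A column is \emph{isolated} in a set $S$ of columns if it contains a row that no other member of $S$ contains. The matrix is a \emph{$(j,k,n)$-selector} if every set of $j$ columns has at least $k$ isolated members. We write $\log$ for $\log_2$.

\begin{definition}[\cite{CV}]
Let $\vv=(v_1,\dots,v_p)$ be an integer vector with $v_j\le j$. A matrix is a $(p,\vv,n)$-superselector if it is a $(j,v_j,n)$-selector for all $j\le p$.
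\end{definition}

Put $r_j=j-v_j+1$. The requirement at $j$ says that among any $j$ columns, fewer than $r_j$ are non-isolated. Call $j$ \emph{active} if $2\le j\le p$ and $v_j\ge1$. One all-ones row meets the requirements of all other indices. Throughout, we assume that some index is active and that $n\ge2p$. Let $I_i$ be the set of active indices in $(2^{i-1},2^i]$, and define
\[
\sigma(\vv,n)=\sum_{i:\,I_i\ne\emptyset}\ \max_{j\in I_i}\ \frac{j^2}{r_j}\log\frac nj .
\]
We prove the following theorem in Section~\ref{sec:bounds}.

\begin{theorem}\label{thm:main}
Fix $0<\gamma<1$. A $(p,\vv,n)$-superselector of size $O(\sigma(\vv,n))$ can be constructed deterministically within either of the following time bounds:
\begin{enumerate}
\item[(i)] $n^{\gamma r_{\max}+O(1)}$, where $r_{\max}$ is the largest $r_j$ with $j$ active;
\item[(ii)] $2^{O(p^{1+\gamma})}+n^{\gamma r_*+O(1)}$, where $r_*$ is the largest $r_j$ with $j$ active and $r_j<\gamma j$, or $0$ if there is none.
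\end{enumerate}
The implied constants depend only on $\gamma$.
\end{theorem}

\begin{remark}
The size in \cite[Theorem 1]{CV} is $O(m_0)$, where $m_0=\max_j\min\{pj/r_j,j^2\}\log(n/j)$. We always have $\sigma(\vv,n)=O(m_0)$. Indeed, each term of $\sigma$ either is at most $m_0j/p$, or is at most $j^2\log(n/j)\le m_0$. Over one index per dyadic interval, both kinds of bound sum geometrically to $O(m_0)$.
\end{remark}

\section{Applications}

The reductions from the problems below to superselectors are those of \cite[Section 3]{CV}. We supply faster constructions of the matrices they need.

\smallskip\noindent
{\bf Selectors and list-disjunct matrices.}
With a single active index, Theorem~\ref{thm:main} gives $(p,p-r+1,n)$-selectors of size $O(\frac{p^2}r\log\frac np)$ in time $n^{\gamma r+O(1)}$. A $(d+\ell,d+1,n)$-selector is $(d,\ell)$-list-disjunct. For $\ell\le d$ we therefore get such matrices of size $O(\frac{d^2}\ell\log\frac nd)$ in time $n^{\gamma\ell+O(1)}$. For $\ell=\Theta(d)$, the time can also be bounded by $2^{O(d^{1+\gamma})}+n^{O(1)}$.

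\smallskip\noindent
{\bf Group testing and monotone encodings.}
Approximate group testing with $\Theta(p)$ errors of each kind, additive group testing and monotone encodings all use vectors in which every active $j$ has $r_j=1$ or $r_j=\Omega(j)$. Thus $r_*\le1$ for small $\gamma$, and size $O(p\log(n/p))$ is reached in time $2^{O(p^{1+\gamma})}+n^{O(1)}$. This is polynomial in $n$ for $p\le(\log n)^{1-\gamma}$. The earlier algorithm is polynomial only for constant $p$.

\smallskip\noindent
{\bf Tracing many users.}
To trace $k$ out of $p$ users, take $v_j=j$ for $j\le2k$ and $v_j=\lfloor j/2\rfloor+1$ for $2k<j\le2p$. This vector dominates the one used in \cite{CV}, and $r_*\le1$ for $\gamma\le1/2$. We obtain size $O(k^2\log\frac nk+p\log\frac np)$ in time $2^{O(p^{1+\gamma})}+n^{O(1)}$.

\section{Bounds on the size of a $(p,\vv,n)$-superselector}\label{sec:bounds}

We begin with the lower bound, which is proved in Appendix~\ref{app:lower}.

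\begin{theorem}\label{thm:lower}
Let $p\ge16$, $n\ge p^3$ and $\lambda=\ln\ln p$. Put $\ell_j=\lambda^5$ if $r_j\ge e^{7\lambda^2}$, and $\ell_j=\ln p$ otherwise. Every $(p,\vv,n)$-superselector has size
\[
\Omega\Big(\log n\sum_{i:\,I_i\ne\emptyset}\ \max_{j\in I_i}\frac{j^2}{r_j\ell_j}\Big).
\]
\end{theorem}

For $n\ge p^3$, the size in Theorem~\ref{thm:main} is therefore always optimal within $O(\log p)$. It is optimal within $O(\lambda^5)$ whenever indices with $r_j\ge e^{7\lambda^2}$ contribute a constant fraction of $\sigma(\vv,n)$.

\begin{remark}
Let $r_j=\lceil j^2/p\rceil$ for all $j$, and let $n\ge p^3$. The bounds of \cite{CV} are $\Omega(p\log n)$ and $O(p^{4/3}\log n)$. Ours are $\Omega(p\log p\log n/\lambda^5)$ and $O(p\log p\log n)$. Each constituent selector needs only $O(p\log n)$ rows, so the sum in Theorem~\ref{thm:main} cannot be replaced by a maximum.
\end{remark}

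The upper bound goes through codes. Let $h=(h_1,\dots,h_D)$ map a set of messages to $\Gamma^D$. The \emph{loss} of a set $S$ of messages at coordinate $i$ is $|S|-|h_i(S)|$. The code is \emph{$(K,\epsilon)$-lossless} if every $S$ with $|S|\le K$ has average loss at most $\epsilon|S|$ over the $D$ coordinates. The next lemma uses the matrix of Kautz and Singleton \cite{KS}.

\begin{lemma}\label{lem:matrix}
Let $1\le u\le j$ and $\epsilon<u/(4j)$, and let $h:[n]\to\Gamma^D$ be $(2u,\epsilon)$-lossless. Form the matrix with rows $(i,y)\in[D]\times\Gamma$ in which column $x$ contains $(i,y)$ exactly when $h_i(x)=y$. Then every set of at most $j$ columns has fewer than $u$ non-isolated members.
\end{lemma}
\begin{proof}
Suppose that $|S|\le j$ and that $T\subseteq S$ consists of $u$ non-isolated columns. Split $S\setminus T$ into at most $j/u$ groups of size at most $u$, using one empty group if $S=T$. At each coordinate, every $x\in T$ shares its symbol with another member of $T\cup G$ for some group $G$. The number of members of $T\cup G$ that share a symbol is at most twice the loss of $T\cup G$. Averaging over the coordinates gives $u\le(j/u)\cdot2\cdot2u\epsilon<u$, a contradiction. \qed
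\end{proof}

Thus only sets of size $2u$ need to be examined, however large $j$ is. We handle them by conditional expectations, as was done for pairs in \cite{PR}.

\begin{lemma}\label{lem:greedy}
Let $1/\epsilon$ and $\epsilon D$ be positive integers. Suppose that $q\ge eK/\epsilon$ and $(\epsilon q/(eK))^{\epsilon D}\ge2en/K$. Then a $(K,\epsilon)$-lossless code $[n]\to[q]^D$ can be found in time $n^K(nqD)^{O(1)}$. For $n\ge K$ one may take $q=6K/\epsilon$ and $D=\lceil\log(6n/K)\rceil/\epsilon$.
\end{lemma}
\begin{proof}
Fix the $nD$ symbols one at a time. Let $c(S)$ be the total loss among the symbols of $S$ fixed so far, and let $f(S)$ be the number of its symbols not yet fixed. Put
\[
P=\sum_{1\le|S|\le K}(\epsilon q/|S|)^{c(S)-\epsilon D|S|}(1+\epsilon)^{f(S)}.
\]
Initially
\[
P\le\sum_{u=1}^K\Big[\frac{en}u\Big(\frac{eu}{\epsilon q}\Big)^{\epsilon D}\Big]^u<1,
\]
since the bracket is nondecreasing in $u$ and is at most $1/2$ for $u=K$.

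A uniformly random value for a symbol of $S$ raises $c(S)$ by one with probability at most $|S|/q$. It therefore multiplies the first factor by at most $1+\epsilon$ in expectation, while $f(S)$ drops by one. So some value does not increase $P$, and we find it by trying all $q$ values in exact rational arithmetic. At the end every term is below $1$, which gives $c(S)<\epsilon D|S|$. \qed
\end{proof}

\noindent{\bf Deterministic construction.}
For constant $\epsilon$, the enumeration of $n^K$ sets can be avoided. The following result is proved in Appendix~\ref{app:code}.

\begin{theorem}\label{thm:code}
Fix $\epsilon,\gamma\in(0,1)$. For $2\le K\le n$ there is a $(K,\epsilon)$-lossless code with $n$ messages, alphabet size $O(K)$ and length $O(\log(2n/K))$. After deterministic preprocessing in time $2^{O(K^{1+\gamma})}$, any codeword can be computed in time $(K\log n)^{O(1)}$.
\end{theorem}

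\begin{proof}[of Theorem~\ref{thm:main}]
Consider a nonempty $I_i$. Let $j$ be its largest element, let $r=\min_{j'\in I_i}r_{j'}$, and let $u=\lceil\gamma r/2\rceil\le r$. We build a matrix with $O(\frac{j^2}u\log\frac nj)$ rows in which every set of at most $j$ columns has fewer than $u$ non-isolated members. This meets all requirements in $I_i$, and its size is within a constant factor of the $i$th term of $\sigma(\vv,n)$. Stacking these matrices and an all-ones row then gives the superselector.

If $n\le2j^2/u$, take the identity matrix. Otherwise $2u<n$ and $n/u\le(n/j)^2$. Apply Lemmas~\ref{lem:greedy} and~\ref{lem:matrix} with $K=2u$ and $1/\epsilon=\lceil5j/u\rceil$. The number of rows is $qD=O(\frac{j^2}u\log\frac nj)$ and the time is $n^{2u+O(1)}$. This proves (i).

For (ii), if $r\ge\gamma j/2$, use Theorem~\ref{thm:code} with $K=2u$ and $\epsilon=\gamma^2/20$ in place of Lemma~\ref{lem:greedy}. If $r<\gamma j/2$, the index $j'$ attaining $r$ has $r_{j'}<\gamma j'$. Then $r\le r_*$, and the first construction is fast enough. \qed
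\end{proof}

\appendix
\section{The proof of Theorem~\ref{thm:lower}}\label{app:lower}

Put $\Delta=\ln n$, and let $\mu_a$ be the fraction of columns that contain row $a$. Entropies use natural logarithms.

Several ingredients are borrowed: a parity argument as in \cite{CMS}, private subsets \cite{Fur}, the fact that a row is useful at only a few scales \cite{ABLP}, conditioning on samples to remove correlations \cite{BRS}, and fixing coordinates to restore density \cite{GLM}. The new step is Lemma~\ref{lem:round}, in which one column helps to cover many columns at once.

\subsection{Reduction to a single scale}

\begin{lemma}\label{lem:count}
Under the hypotheses of Theorem~\ref{thm:lower}, $m\ge(j\log n)/12$ for every active $j$.
\end{lemma}
\begin{proof}
Call a set of at most $j$ columns \emph{even} if its sum modulo $2$ is zero. Taking symmetric differences of $\lfloor j/2\rfloor$-sets with equal sums gives at least $\binom n{\lfloor j/2\rfloor}2^{-m}$ even sets.

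The union of an even set contains fewer than $j$ columns. Otherwise we could extend the set, inside its union, to $j$ columns of which none is isolated. Hence there are at most $2^{m+j}$ even sets, and $2m+j\ge(j/3)\log(2n/j)$. The claim follows because $j\le n^{1/3}$ and $\log n\ge12$. \qed
\end{proof}

\begin{lemma}\label{lem:scale}
There is an absolute constant $c>0$ such that the following holds for all large $p$. Let $n\ge p^3$, let $j$ be active, and write $r=r_j$, $\ell=\ell_j$ and $s=j/r$. Suppose that $cs\ge\ell$. If a $(j,v_j,n)$-selector has size $m\le s^2r\Delta\ln^2p$, then
\[
\sum_a\mu_ae^{-j\mu_a/5}>D_0/4,\qquad\text{where } D_0=cs\Delta/\ell .
\]
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:lower}]
For bounded $p$, Lemma~\ref{lem:count} suffices, so let $p$ be large. Let $\kappa_i$ be the $i$th maximum in the theorem, attained at $j_i$, and let $\kappa=\sum_i\kappa_i$. We may assume that $m\le\kappa\Delta$.

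The terms with $\kappa_i<\kappa/\ln^2p$ total at most $\kappa/2$. Those with $\kappa_i<j_i/c$ total $O(m/\Delta)$ by Lemma~\ref{lem:count}. Lemma~\ref{lem:scale} applies to every other term and gives
\[
c\kappa_i\Delta/4\le\sum_aj_i\mu_ae^{-j_i\mu_a/5}.
\]
The $j_i$ lie in distinct dyadic intervals, so $\sum_ij_i\mu e^{-j_i\mu/5}=O(1)$ uniformly in $\mu\ge0$. These terms therefore also total $O(m/\Delta)$. Hence $\kappa=O(m/\Delta)$. \qed
\end{proof}

\subsection{The proof of Lemma~\ref{lem:scale}}

Suppose that the sum is at most $D_0/4$. Note that $D_0\ge\Delta$ and $cs\ge1$. The constant $c$ will be small, and $p$ is large in terms of $c$.

Choose $\lfloor j/4\rfloor\ge j/5$ columns independently at random. In expectation, the average column has at most $D_0/4$ rows outside their union. So there is a set $S_0$ with $|S_0|\le j/4$ such that at least $3n/4$ columns have at most $D_0$ rows outside the union of $S_0$.

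Put $t_0=\lceil\Delta/(10\ln p)\rceil$. Since $m\le p^2\Delta\ln^2p$, there are at most $p^{2.1t_0}\le n^{0.91}$ sets of at most $t_0$ rows. So at most $n^{0.91}$ columns contain such a set that no other column contains. We obtain a set $Y$ of at least $n/2$ columns, disjoint from $S_0$, such that every $x\in Y$ satisfies:
\begin{itemize}
\item[(a)] at most $D_0$ rows of $x$ lie outside the union of $S_0$;
\item[(b)] any set of at most $t_0$ rows of $x$ lies in some other column.
\end{itemize}

Suppose first that $r<e^{7\lambda^2}$, so that $\ell=\ln p$. Take $S_0$ and any $r$ columns of $Y$. By (a) and (b), adding at most $r(1+10cs)$ columns makes all $r$ of them non-isolated. We have used at most $j/4+12cj\le j$ columns, and padding to exactly $j$ gives a contradiction.

From now on $r\ge e^{7\lambda^2}$ and $\ell=\lambda^5$. A \emph{list} of length $N$ is an element $X$ of $(Y\cup\{*\})^N$. The columns occurring in it are its \emph{targets}. Its \emph{weight} is $n^{-0.9f}$, where $f$ is the number of positions not holding $*$. We write $\wt$ for the total weight of a family of lists.

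Let $W$ be a set of columns that contains $S_0$ and the targets of $X$. The \emph{residual} $R(X,W)$ consists of the rows that lie in exactly one column of $W$, that column being a target. We call this column the \emph{owner} of the row. By (a), a target owns at most $D_0$ rows.

Let $\G(N,J,\bar D)$ be the family of lists of length $N$ for which some $W$ has $|W\setminus S_0|\le J$ and $|R(X,W)|\le\bar D$. This family is closed under replacing entries by $*$. Set
\[
k=\lceil\ln^3p\rceil,\qquad h=\lceil2\lambda\rceil,\qquad N_i=k^i\lceil100r/k^h\rceil .
\]
Since $k^{h+2}\le r$, we have $N_0\ge k^2$ and $100r\le N_h\le101r$.

The next lemma halves the residual per position. It does so by joining $k$ lists and adding few columns.

\begin{lemma}\label{lem:round}
There is an absolute constant $C$, independent of $c$, with the following property. Let $0\le i<h$, $N=N_i$, $\bar D=2^{-i}ND_0$ and $J\ge0$. Then
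\[
\ln\wt\G\Big(kN,\ kJ+\frac{CcskN}\lambda,\ \frac{k\bar D}2\Big)\ \ge\ k\Big(\ln\wt\G(N,J,\bar D)-\frac{2^{-i}N\Delta}{50}\Big).
\]
\end{lemma}

We first use it to finish the argument. Every list of length $N_0$ belongs to $\G(N_0,N_0,N_0D_0)$, so this family has weight at least $e^{0.09N_0\Delta}$. After $h$ applications of Lemma~\ref{lem:round},
\begin{equation}\label{eq:final}
\ln\wt\G\big(N_h,\ (1+3C)csN_h,\ 2^{-h}N_hD_0\big)\ge0.05N_h\Delta .
\end{equation}
Take a list in this family. By (b), and since $2^h\ge\ln p$, its residual can be removed by adding at most $N_h+2^{-h}N_hD_0/t_0\le11csN_h$ columns. All its targets are then non-isolated in a set of $j/4+O(cj)$ columns. For small $c$ this is at most $j$, so the list has fewer than $r$ distinct targets.

The total weight of such lists is at most $n^r(1+rn^{-0.9})^{N_h}\le e^{(0.01\Delta+1)N_h}$. This contradicts \eqref{eq:final}. \qed

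\subsection{The proof of Lemma~\ref{lem:round}}

We will generate $k$ lists whose residuals all overlap the residual of one hidden list. The targets of the hidden list then cover many rows at once. The main work is to show that these overlaps are spread over nearly all of each residual.

Let $\eta\le10^{-3}$ be a small absolute constant, and put
\[
Q=3\ln p,\quad L=7\lambda^2,\quad B=\frac{\eta\Delta\bar D}{2D_0},\quad t=\Big\lfloor\frac{\eta^2B}{4kL^2}\Big\rfloor,\quad\omega=\eta kt .
\]
For large $p$ we have $B\ge\Delta\ln^4p$ and $t\ge1$.

\smallskip\noindent{\bf Saturation.}
To \emph{saturate} $W$, repeatedly add the first column outside $W$ that contains more than $\omega/N$ residual rows. For each $X\in\G=\G(N,J,\bar D)$, fix a witnessing set and saturate it. Call the result $W(X)$ and its residual $R(X)$. Since $X$ has at most $N$ targets, we have:
\begin{itemize}
\item[$(\star)$] If $R$ is the residual of any saturated set, then at most $\omega$ rows lie in both $R$ and $R(X)$ with different owners.
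\end{itemize}

For $X_1,\dots,X_k\in\G$, saturate $\bigcup_bW(X_b)$ for the concatenated list, with the same threshold $\omega/N$. Call the resulting residual $R^*$. It is symmetric in the $X_b$ and is contained in $\bigcup_bR(X_b)$. A row of $R^*\cap R(X_b)$ has the same owner in both. The two stages of saturation add in total at most
\[
2kN\bar D/\omega\le32kNL^2D_0/(\eta^4\Delta)=CcskN/\lambda
\]
columns, where $C=32\cdot49/\eta^4$. It remains to show that the concatenations with $|R^*|\le k\bar D/2$ have enough weight.

Choose $D$ so that the lists with $|R(X)|=D$ carry at least a fraction $1/(m+1)\ge1/n$ of $\wt\G$. If $D\le\bar D/2$, all concatenations of these lists qualify and we are done. So assume $\bar D/2<D\le\bar D$, and put $z=\omega/(\eta D^2)$. For large $p$,
\begin{equation}\label{eq:num}
\begin{gathered}
Nm+1\le n^{0.7},\qquad \ln(m/D)\le Q,\qquad D_0/D\le\eta\Delta/B,\\
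kt\le\eta D,\qquad \ln(ND_0/D)\le L,\qquad \ln(1+mz)\le L .
\end{gathered}
\end{equation}
The first bound uses $Nm\le101p^2\Delta\ln^2p$ and $n\ge p^3$. The last uses
\[
mz\le\frac{m\Delta}{DD_0}\le\frac{2^hr\lambda^{10}\ln^2p}{N_0c^2}\le e^{6\lambda^2+O(\lambda)}.
\]
The others follow from $D>2^{-i-1}ND_0$ and $D_0\ge\Delta$.

\smallskip\noindent{\bf Conditioning.}
Let $X$ be a random list of $\G$ with $|R(X)|=D$, chosen with probability proportional to its weight. By the closure property of $\G$, it has prescribed targets in $f$ prescribed positions with probability at most $n^{1-0.9f}$.

Consider a finite-valued random variable $U$, jointly distributed with $X$. Let $F$ be a set of positions of $X$ holding targets, such that $U$ determines $F$ and the entries there. The preceding bound gives
\begin{equation}\label{eq:spread}
I(X;U)\ge0.9\Delta\,\E|F|-\Delta .
\end{equation}
Let $\nu_U(a)=\Pr[a\in R(X)\mid U]/D$, which is a probability distribution on the rows. Put $\psi(y)=y\ln(1+z/y)$, with $\psi(0)=0$, and $\Psi(\nu)=\sum_a\psi(\nu(a))$. We have $\psi''(y)=-z^2/(y(y+z)^2)$. Hence $\Psi$ is concave and $0\le\Psi\le\ln(1+mz)\le L$.

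Fix a pair $(U,F)$ for which
\[
I(X;U)-0.8\Delta\,\E|F|+(B/L)\,\E\Psi(\nu_U)
\]
is within $1$ of its infimum. Comparison with constant $U$ and empty $F$ shows that the value is at most $B+1$. With \eqref{eq:spread}, this gives
\begin{equation}\label{eq:U}
\E|F|\le20B/\Delta,\qquad I(X;U)\le18B .
\end{equation}

Let $Z$ be any further finite-valued random variable. Comparison with $((U,Z),F)$ gives
\begin{equation}\label{eq:drop}
\E[\Psi(\nu_U)-\Psi(\nu_{U,Z})]\le(L/B)\,(I(X;Z\mid U)+1).
\end{equation}
Next, let $\Phi$ be a set of at most $m$ columns determined by $(U,Z)$. Let $g$ be the expected number of positions outside $F$ whose entry lies in $\Phi$. Then
\begin{equation}\label{eq:guess}
g\le10\,I(X;Z\mid U)/\Delta+8 .
\end{equation}
To see this, reveal $Z$, these positions and their entries, and add the positions to $F$. Given $(U,Z)$, the positions and entries can be written with one letter each and a stop letter, over an alphabet of size $Nm+1$. Their entropy is thus at most $0.7\Delta(g+1)$. By concavity, $\E\Psi$ does not increase. So $-1\le I(X;Z\mid U)+0.7\Delta(g+1)-0.8\Delta g$, which gives \eqref{eq:guess}.

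Call a column \emph{known} if it occurs at a position of $F$. Let $a$ be a uniform row of $R(X)$, with owner $y$. By \eqref{eq:num} and \eqref{eq:U}, $y$ is known with probability at most $\E|F|\,D_0/D\le20\eta$. We claim that
\begin{equation}\label{eq:heavy}
\Pr[\nu_U(a)>z]\le23\eta .
\end{equation}
Let $\Phi$ contain, for each row, its most probable owner given $U$. By \eqref{eq:guess} with constant $Z$, we have $\Pr[y\in\Phi]\le20\eta+8D_0/D\le21\eta$.

Now take a copy of $X$ that is conditionally independent of $(X,a)$ given $U$. If $y\notin\Phi$, then $a$ lies in the residual of the copy, with an owner other than $y$, with conditional probability at least $D\nu_U(a)/2$. By $(\star)$, this event has overall probability at most $\omega/D$. Hence $\Pr[y\notin\Phi,\ \nu_U(a)>z]\le2\omega/(zD^2)=2\eta$, which proves \eqref{eq:heavy}.

\smallskip\noindent{\bf Correlated lists.}
Given $(X,U)$, do the following independently for $b=1,\dots,k$. Draw a sequence $\tau_b$ of $t$ independent uniform rows of $R(X)$. Then draw $X_b$ from the conditional law of $X$ given $(U,\tau_b)$. Thus $(X_b,U,\tau_b)$ has the same law as $(X,U,\tau_b)$.

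Each sample in $\tau_b$ lies in both $R(X)$ and $R(X_b)$. It has \emph{type 1} if its two owners differ, \emph{type 2} if they coincide and are known, and \emph{type 3} otherwise. Write $\tau=\tau_1=(a_1,\dots,a_t)$. By symmetry it suffices to study $a_1$.

Type 2 has probability at most $20\eta$. For type 3, note that the two owners of $a_1$ are independent and identically distributed given $(U,\tau)$. So the probability of type 3 is at most the probability that the owner in $X$ is $y^*(U,\tau)$, the most probable owner that is not known. Apply \eqref{eq:guess} with $Z=(a_2,\dots,a_t)$, letting $\Phi$ consist of the values of $y^*$ as $a_1$ varies. Here $I(X;Z\mid U)\le tQ$, and $a_1$ is uniform in $R(X)$ given $(X,U,Z)$. Therefore
\[
\Pr[\text{type 3}]\le(10tQ/\Delta+8)D_0/D\le\eta(10tQ+8\Delta)/B\le\eta/Q .
\]

Since $X$ and $X_1$ are independent given $(U,\tau)$,
\begin{align*}
I(X;X_1\mid U)&=I(X;\tau\mid U)-I(X;\tau\mid X_1,U)\\
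&=H(\tau\mid U)+H(\tau\mid X,X_1,U)-2t\ln D .
\end{align*}
Given $U$, a sample of type 1, 2 or 3 has at most $m$, $ND_0$ or $m$ possible values, respectively. Given $(X,X_1,U)$, it has at most $\omega$, $D$ or $D$ possible values. Subadditivity and \eqref{eq:num} yield
\begin{equation}\label{eq:cost}
I(X;X_1\mid U)\le t(2\ln3+L+\eta)\le2tL .
\end{equation}

By $(\star)$, the samples of type 1 that lie in $R^*$ occupy at most $\omega=\eta kt$ distinct rows. Among all $kt$ samples, the expected number that repeat an earlier one is at most $(kt)^2/D\le\eta kt$. Adding types 2 and 3 and using symmetry, we get
\begin{equation}\label{eq:miss}
\beta:=\Pr[a_1\in R^*]\le23\eta .
\end{equation}

\smallskip\noindent{\bf The residual is small.}
The samples thus mostly avoid $R^*$. We show that this forces $\rho=|R^*\cap R(X_1)|/D$ to be small on average.

Let $H_v$ be the entropy of a fresh uniform row of $R(X)$, given $U,X_2,\dots,X_k$ and $v$ other fresh rows. This sequence is nonincreasing and lies in $[\ln D,\ln m]$. So some integer $0\le u\le Q/\eta$ has $H_{ut}-H_{(u+1)t}\le\eta$. From now on, let $Z$ consist of $X_2,\dots,X_k$ and $ut$ fresh rows. Then
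\begin{equation}\label{eq:indep}
H(\tau\mid U,Z)\ge t\,(H(a_1\mid U,Z)-\eta).
\end{equation}
The components of $Z$ are independent given $(X,U)$. By \eqref{eq:cost}, we therefore have $I(X;Z\mid U)\le2ktL+tQ^2/\eta\le3ktL$. So the right side of \eqref{eq:drop} is at most $\eta^2$.

Write $\nu=\nu_U$ and $\nu'=\nu_{U,Z}$. The latter is the law of $a_1$ given $(U,Z)$. We have $\E[\nu'\mid U]=\nu$, and $\psi''(y)\le-1/(4y)$ for $0<y\le z$. Taylor's formula and concavity give
\[
\E\sum_{a:\,0<\nu(a)\le z}\frac{(\nu(a)-\nu'(a))_+^2}{8\nu(a)}\le\eta^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:heavy},
\[
\theta:=\E\sum_a(\nu'(a)-\nu(a))_+=\E\sum_a(\nu(a)-\nu'(a))_+\le26\eta .
\]
Call a row \emph{bad} if $\nu'(a)>2\nu(a)$, and let $\chi$ be the indicator that $a_1$ is bad. Then
\[
\alpha:=\E\chi\le2\theta,\qquad \E\Big[(1-\chi)\ln\frac{\nu'(a_1)}{\nu(a_1)}\Big]\le2\theta .
\]

Let $V$ be $\tau$ with every row that is not bad replaced by a blank. Let $\Hb$ be the binary entropy function. In the following computations all entropies are also conditioned on $U$. Subadditivity and Gibbs' inequality give
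\begin{align*}
H(\tau\mid V)&\le t\,\E[(1-\chi)\ln(1/\nu(a_1))],\\
H(V\mid Z)&\le t\,\Hb(\alpha)+t\,\E[\chi\ln(1/\nu'(a_1))].
\end{align*}
Since $V$ is a function of $(U,Z,\tau)$, these bounds and \eqref{eq:indep} imply
\begin{equation}\label{eq:upper}
I(\tau;Z\mid V)=H(\tau\mid V)-H(\tau\mid Z)+H(V\mid Z)\le t\,(2\theta+\Hb(\alpha)+\eta).
\end{equation}
Given $(U,\tau)$, the list $X_1$ is independent of $(Z,V)$. Hence
\begin{equation}\label{eq:markov}
I(\tau;Z\mid V,X_1)\le I(\tau,X_1;Z\mid V)=I(\tau;Z\mid V).
\end{equation}

We now bound the left side of \eqref{eq:markov} from below. Given $(U,X_1)$, the sequence $\tau$ is uniform on $R(X_1)^t$. So
\[
H(\tau\mid V,X_1)\ge t\ln D-H(V\mid X_1)\ge t\,\big((1-\alpha)\ln D-\Hb(\alpha)\big).
\]
The pair $(X_1,Z)$ determines $R^*$, and a sample outside $R^*$ has at most $(1-\rho)D\le e^{-\rho}D$ possible values. First specifying which samples lie in $R^*$, we obtain
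\[
H(\tau\mid V,X_1,Z)\le t\,\big(\Hb(\beta)+(1-\alpha)\ln D-(\E\rho-\alpha-\beta)\big).
\]
Subtracting, and using \eqref{eq:upper} and \eqref{eq:markov}, gives
\[
\E\rho\le\alpha+\beta+2\Hb(\alpha)+\Hb(\beta)+2\theta+\eta .
\]
Here $\alpha,\beta,\theta\le52\eta$, and we fix $\eta$ so that the right side is at most $1/4$. By symmetry $\E|R^*|\le kD/4$. Thus $|R^*|\le kD/2$ with probability at least $1/2$.

\smallskip\noindent{\bf Returning to weights.}
Let $\pi$ be the probability that $|R^*|\le kD/2$ when $X_1,\dots,X_k$ are independent copies of $X$. The relative entropy of our correlated lists with respect to independent ones is
\[
kH(X)-H(X_1,\dots,X_k)\le k\,\big(I(X_1;U)+I(X_1;X\mid U)\big)\le19kB,
\]
by \eqref{eq:U} and \eqref{eq:cost}. Data processing gives $\frac12\ln(1/\pi)\le19kB+\ln2$. The qualifying concatenations therefore have weight at least
\[
\pi\,(\wt\G/n)^k\ge e^{-40kB}(\wt\G)^k .
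\]
Finally, $40B=20\eta2^{-i}N\Delta\le2^{-i}N\Delta/50$. \qed

\section{The construction of the lossless code}\label{app:code}

We prove Theorem~\ref{thm:code}. The next lemma analyses the construction of \cite{AEL}. Its outer code needs only constant relative distance, whatever the value of $K$.

\begin{lemma}\label{lem:fold}
Let $c$ map messages to $A^L$ so that distinct messages differ in at least $\delta L$ coordinates. Let $g:A\to\Gamma^d$ be $(K,\epsilon)$-lossless. Take a biregular bipartite multigraph with left side $[L]$, and label the edges at $l$ by $(l,1),\dots,(l,d)$. Suppose that for every set of at least $\delta L$ left vertices, all but a fraction $\epsilon/K$ of the right vertices send at least a fraction $\delta/2$ of their edges into that set. For each right vertex $y$ put
\[
h_y(x)=\big(g_i(c_l(x))\big)_{(l,i)\text{ incident with }y}.
\]
Then $h$ is $(K,5\epsilon/\delta)$-lossless.
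\end{lemma}
\begin{proof}
Fix $S$ with $|S|\le K$ and an edge $(l,i)$. The \emph{multiplicity} of $a\in A$ is the number of $x\in S$ with $c_l(x)=a$. In each fibre of $g_i$, keep one value of largest multiplicity. Say that $x\in S$ is \emph{charged} at $(l,i)$ if $c_l(x)$ is not kept.

Let $A_v$ be the set of values of multiplicity at least $v$. The number of charged messages is $\sum_{v\ge1}(|A_v|-|g_i(A_v)|)$. Its average over $i$ is at most $\epsilon\sum_v|A_v|=\epsilon|S|$.

At each right vertex $y$, choose a largest collection of disjoint pairs in $S$ with equal values of $h_y$. The loss at $y$ is at most twice the number of chosen pairs. Call a pair \emph{separated at $y$} if its members have different values of $c_l$ on at least a fraction $\delta/2$ of the edges $(l,i)$ at $y$.

For a chosen pair, one member is charged at each such edge. Since the chosen pairs are disjoint, the average number of chosen separated pairs is at most $2\epsilon|S|/\delta$. By the hypothesis on the graph, the average number of pairs that are not separated is at most $\binom{|S|}2\epsilon/K\le\epsilon|S|/2$. So the average loss is at most $(4/\delta+1)\epsilon|S|\le5\epsilon|S|/\delta$. \qed
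\end{proof}

We use three standard facts.

\smallskip\noindent\emph{Concatenation.}
Encoding each symbol of a $(K,\epsilon)$-lossless code by a $(K,\epsilon')$-lossless code gives a $(K,\epsilon+\epsilon')$-lossless code. This is immediate from the definition.

\smallskip\noindent\emph{Outer codes.}
There are binary codes of constant rate and constant relative distance with polynomial-time encoding \cite{Jus}. Cut the codewords into blocks and pad with zeros. For all $a$ and $b$, this encodes $a$ bits into $L=O(1+a/b)$ blocks of $b$ bits, where $L$ is a perfect square. The relative distance, counted in blocks, is at least an absolute constant $\delta>0$.

\smallskip\noindent\emph{Graphs.}
For every perfect square $L$ there is an explicit $8$-regular graph on $L$ vertices whose nontrivial eigenvalues have absolute value at most $5\sqrt2$ \cite[Section 8]{HLW}. Take the bipartite double cover of a power of this graph, with normalized eigenvalue bound $\xi$. By Chebyshev's inequality, the exceptional fraction in Lemma~\ref{lem:fold} is at most $4\xi^2/\delta$. So the hypothesis of that lemma holds with a degree $(K/\epsilon)^{O(1)}$ that is a power of $2$. By repeating edges, it holds for every larger power of $2$.

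\begin{proof}[of Theorem~\ref{thm:code}]
Let $\epsilon_0$ be a small negative power of $2$, to be fixed in terms of $\epsilon$ and $\gamma$. If $n\le K^2$, Lemma~\ref{lem:greedy} gives the code in time $K^{O(K)}$. So assume $n>K^2$. It then suffices to obtain length $O(\log n)$.

Put $\kappa=\lceil\log K\rceil$, and let $d$ be the least power of $2$ with $d\ge K^{\gamma/2}/\epsilon_0$. Choose an integer $u\ge1$, depending only on $\gamma$, such that the graphs above exist with degree $d^u$ and exceptional fraction $\epsilon_0/K$.

Lemma~\ref{lem:greedy} gives a $(K,\epsilon_0)$-lossless code on messages of $\epsilon_0d\kappa$ bits, with length $d$ and alphabet size $2^{2\kappa+3}/\epsilon_0$. Use it as $g$ in Lemma~\ref{lem:fold}, with the complete bipartite graph on $L+d$ vertices. For every $a$, this yields a $(K,5\epsilon_0/\delta)$-lossless code on $a$-bit messages with $d$ symbols of $O(\kappa+a/d)$ bits each.

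For $0\le v\le u$, concatenate $v$ such codes and call the result $E_v$. It is $(K,5v\epsilon_0/\delta)$-lossless and has $d^v$ symbols of $O(\kappa+a/d^v)$ bits each. Now let $a=\lceil\log n\rceil\ge\kappa$. There are two cases.
\begin{enumerate}
\item If $a<\kappa d^u$, use $E_v$ for the $v$ with $\kappa d^v\le a<\kappa d^{v+1}$.
\item Otherwise, apply Lemma~\ref{lem:fold} with the graph of degree $d^u$, taking $g$ to be $E_u$ on messages of $\kappa d^u$ bits. This gives $O(a/(\kappa d^u))$ symbols of $O(\kappa d^u)$ bits. Concatenating with $E_u$ once more gives $O(a/\kappa)$ symbols of $O(\kappa)$ bits.
\end{enumerate}
In both cases we have $O(a/a')$ symbols of $a'$ bits, for some $a'$ with $\kappa\le a'=O(d\kappa)$. Finally, concatenate with the code of Lemma~\ref{lem:greedy} on $2^{a'}$ messages, which has alphabet size $O(K)$ and length $O(a')$.

The total length is $O(\log n)$. The loss parameter is at most $31u\epsilon_0/\delta^2$, and we choose $\epsilon_0$ to make this at most $\epsilon$. The two uses of Lemma~\ref{lem:greedy} take time $2^{O(Kd\kappa)}=2^{O(K^{1+\gamma})}$. Once their tables are stored, encoding takes time $(K\log n)^{O(1)}$. \qed
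\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{ABLP} N. Alon, A. Bar-Noy, N. Linial, D. Peleg, \emph{A lower bound for radio broadcast}, J. Comput. Syst. Sci. 43, 1991.
\bibitem{AEL} N. Alon, J. Edmonds, M. Luby, \emph{Linear time erasure codes with nearly optimal recovery}, Proc. FOCS 1995.
\bibitem{BRS} B. Barak, P. Raghavendra, D. Steurer, \emph{Rounding semidefinite programming hierarchies via global correlation}, Proc. FOCS 2011.
\bibitem{BCC} J. Brakensiek, Y. Chen, M. Cheraghchi, R. Goyal, V. Guruswami, A. Putterman, Z. Zhang, \emph{Explicit subspace evasive sets via subspace designs}, arXiv:2611.14909, 2026.
\bibitem{BCPZ} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, \emph{Bounds and limitations on codes achieving list recovery capacity}, arXiv:2607.19576, 2026.
\bibitem{CRVW} M. Capalbo, O. Reingold, S. Vadhan, A. Wigderson, \emph{Randomness conductors and constant-degree lossless expanders}, Proc. STOC 2002.
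\bibitem{Che} M. Cheraghchi, \emph{Noise-resilient group testing: limitations and constructions}, Proc. FCT 2009.
\bibitem{CK} B.S. Chlebus, D.R. Kowalski, \emph{Almost optimal explicit selectors}, Proc. FCT 2005.
\bibitem{CV} F. Cicalese, U. Vaccaro, \emph{Superselectors: efficient constructions and applications}, arXiv:1010.1024, 2010.
\bibitem{CMS} A.E.F. Clementi, A. Monti, R. Silvestri, \emph{Selective families, superimposed codes, and broadcasting on unknown radio networks}, Proc. SODA 2001.
\bibitem{DGV} A. De Bonis, L. Gasieniec, U. Vaccaro, \emph{Optimal two-stage algorithms for group testing problems}, SIAM J. Comput. 34, 2005.
\bibitem{Fur} Z. F\"uredi, \emph{On $r$-cover-free families}, J. Combin. Theory Ser. A 73, 1996.
\bibitem{GLM} M. G\"o\"os, S. Lovett, R. Meka, T. Watson, D. Zuckerman, \emph{Rectangles are nonnegative juntas}, SIAM J. Comput. 45, 2016.
\bibitem{HLW} S. Hoory, N. Linial, A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. 43, 2006.
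\bibitem{Ind} P. Indyk, \emph{Explicit constructions of selectors and related combinatorial structures, with applications}, Proc. SODA 2002.
\bibitem{JMST} F.G. Jeronimo, T. Mittal, S. Srivastava, M. Tulsiani, \emph{Explicit codes approaching generalized Singleton bound using expanders}, arXiv:2502.07308, 2025.
\bibitem{Jus} J. Justesen, \emph{A class of constructive asymptotically good algebraic codes}, IEEE Trans. Inform. Theory 18, 1972.
\bibitem{KS} W.H. Kautz, R.C. Singleton, \emph{Nonrandom binary superimposed codes}, IEEE Trans. Inform. Theory 10, 1964.
\bibitem{KG} J. Koml\'os, A.G. Greenberg, \emph{An asymptotically fast nonadaptive algorithm for conflict resolution in multiple-access channels}, IEEE Trans. Inform. Theory 31, 1985.
\bibitem{MMP} N. Matsumoto, A. Mazumdar, S. Pal, \emph{Improved support recovery in universal one-bit compressed sensing}, arXiv:2210.16657, 2022.
\bibitem{PR} E. Porat, A. Rothschild, \emph{Explicit non-adaptive combinatorial group testing schemes}, Proc. ICALP 2008.
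\end{thebibliography}
}
\end{document}
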